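# Resource agent logic with arbitrarily many shared resources: decidability and exact complexity in SCC dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulling and Nguyen proved that model checking the resource agent logic RAL is decidable with one unbounded shared resource. We prove decidability for any number of unbounded shared resources, provided that within each strongly connected component the effects of all cycles lie on one line. The line may differ between components, and the result extends to the full logic RAL\*. On these models the problem is 2EXPSPACE-complete for RAL and 3EXPSPACE-complete for RAL\*. Both lower bounds hold with two resources. A single component with two independent directions makes the problem undecidable.

## 1. Previous results and new results

### Previous results

**One resource.** The main theorem of Bulling and Nguyen [1] is that RAL model checking is decidable with one unbounded shared resource. They leave its complexity open and observe that two resources give undecidability.

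One-resource models are essentially one-counter games, which are well understood [2, 3, 4, 5]. With binary updates, Vester [5] shows that model checking is EXPSPACE-complete for quantitative ATL and 2EXPSPACE-complete for quantitative ATL\*. We claim nothing new for one resource.

**Several resources.** The decidability results we know either restrict the logic and the opponents' use of resources, or restrict the control graph.

- RB±ATL is 2EXPTIME-complete and RB±ATL\* is decidable [6]. In these logics each modality has a fresh budget, and opponents do not draw on it.
- Parity games on vector addition systems are decidable if only one player changes the counters [7].
- CTL\* is decidable on *flat* counter systems, where each state lies on at most one simple cycle [8]. This problem is equivalent to Presburger arithmetic [9].

### New results

The *dimension* of a strongly connected component (SCC) is the dimension of the rational vector space spanned by the effects of its cycles. The *SCC dimension* of a model is the maximum over its components. This parameter has been studied for reachability and related problems in vector addition systems [10].

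Models of SCC dimension at most one include all one-resource models and all flat models. They also include models of neither kind. For example, agents may trade fuel against money in both directions at one rate, and then enter another phase with different goods or rates.

**Theorem 1.** On models of SCC dimension at most one, with any number of unbounded shared resources, the endowments satisfying a RAL\* formula at a given state form an effectively Presburger-definable set. Model checking is in 2EXPSPACE for RAL and in 3EXPSPACE for RAL\*. This remains true if linear inequalities over the resources are allowed as atomic formulas.

**Theorem 2.** On these models, model checking is 2EXPSPACE-hard for RAL and 3EXPSPACE-hard for RAL\*. Both bounds hold with two agents, two resources, idle actions and no inequality atoms. The RAL bound holds for one fixed formula Θ.

**Theorem 3.** Fix linearly independent $u,v\in\mathbb Z^d$. Checking Θ is undecidable on two-agent models with $d+1$ resources in which

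- every SCC but one has dimension at most one, and
- all edges inside the remaining SCC have effects in $(\mathbb Nu+\mathbb Nv)\times\{0\}$.

For $u=(-1,0)$ and $v=(0,-1)$, the extra resource is unnecessary.

Theorem 1 strictly extends the main theorem of [1]. Theorem 2 shows that, in this class, the second resource costs one exponential over the one-counter bounds, and that further resources do not change the complexity class. Theorem 3 shows that "one line" cannot be relaxed to any two-dimensional rational cone.

**Credit for techniques.** Representing a counter by the head of a two-way automaton is due to Serre [2]. It was used with parametric tests in [11]. Lemma 5 follows the style of quantitative quantifier elimination for Presburger arithmetic and its counting extensions [12]. Combining serializability with Chinese remainders is due to Göller and Lohrey [13]; see also [3]. We also use countdown games on computation tables [14] and the standard LTL encoding of very long counters, as in [5].

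## 2. Definitions and cited facts

Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. A quantity is *$h$-exponential* if it is at most $\exp_h(\mathrm{poly}(n))$, where $n$ is the input length. Numbers are written in binary, and transition tables are explicit.

### Models

A model has finite sets of agents, states $Q$ and actions, and a labelling of states by propositions. Each agent has a nonempty set of available actions at each state. Each available action profile determines a successor state.

Every action $\alpha$ has an effect $t(\alpha)\in\mathbb Z^d$ and consumes $\max(0,-t(\alpha))$, taken componentwise. The effect and consumption of a joint action are the sums over its members. The *control graph* has one edge for each state and available profile, labelled by the profile's effect. A model has *idle actions* if every agent always has an action of effect zero.

A configuration is a pair $(q,x)\in Q\times\mathbb N^d$, and $x$ is its *endowment*. As in [1], opponents have priority in claiming resources. For a joint action $\alpha$ of a coalition $A$, let $\mathrm{need}(q,\alpha)$ be its consumption plus the componentwise maximum consumption of the opponents' joint actions available at $q$.

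In each round, $A$ chooses $\alpha$. If $x\not\ge\mathrm{need}(q,\alpha)$, the play is *blocked* and ends. Otherwise the opponents choose their actions, the state changes, and the profile's effect is added to $x$. Strategies may depend on the whole history of configurations.

### Logic

RAL\* formulas are built from propositions using Boolean connectives and $\langle\!\langle A\rangle\!\rangle\gamma$. Here $\gamma$ is an LTL formula whose atoms are RAL\* formulas. The modality says that $A$ has a strategy under which all plays satisfy $\gamma$. Subformulas are evaluated at the current configuration, so resources are never reset. RAL is the fragment in which $\gamma$ is $\mathbf X\varphi$, $\mathbf G\varphi$ or $\varphi\mathbf U\psi$.

There are three natural conventions for blocked plays:

- *Lenient:* they are disregarded. This is the literal definition in [1], where outcomes contain only infinite paths.
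- *Strict:* the coalition loses them.
- *Prefix:* the coalition wins one exactly when every infinite continuation of its sequence of truth values satisfies $\gamma$.

**All three theorems hold under each convention.**

### Cited facts

Besides Savitch's theorem, determinacy of reachability games and basic facts about semilinear sets, we use the following.

**(A)** An LTL formula can be translated in doubly exponential time into an equivalent deterministic parity automaton [15].

**(B)** A two-way alternating parity automaton on infinite words, with $N$ states, can be translated into an equivalent nondeterministic Büchi automaton with $2^{\mathrm{poly}(N)}$ states. The time is polynomial in this number and the size of the given transition table [16]. The two-way automaton may stay in place. It may also recognize position 0, since the Büchi automaton can supply a mark on the first letter itself.

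**(C)** For each language $L'$ in PSPACE there are a regular language $\mathcal R\subseteq\{0,1\}^*$, a polynomial $p$ and a logspace predicate $U$ such that
$$w\in L'\iff U(w,0)\,U(w,1)\cdots U(w,2^{p(|w|)}-1)\in\mathcal R .$$
The second argument of $U$ is written with $p(|w|)$ bits. See [17], and [13] for this formulation.

**(D)** Given the first $\ell$ primes and the residues modulo them of a natural number below their product, the number's binary expansion can be computed in logarithmic space [18].

## 3. Proof of Theorem 1

Inside a component, the endowment moves along a line, up to offsets that depend on the state. An automaton can solve the game by reading previously computed predicates along that line. The main point is that iterating this operation preserves Presburger definability without building a tower of exponentials.

### 3.1 Coordinates in a component

**Lemma 4.** For an SCC $S$ of dimension at most one, one can compute in polynomial time vectors $v$ and $b_q$ $(q\in S)$ in $\mathbb Z^d$ such that every edge $p\to q$ inside $S$ has effect $b_q-b_p+kv$ for an integer $k$. All these numbers have 1-exponential magnitude.

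*Proof.* Fix a root in $S$, and let $b_q$ be the effect of a simple path from the root to $q$. Consider an edge $p\to q$ of effect $\delta$, and a path from $q$ back to the root of effect $c$. Both $b_p+\delta+c$ and $b_q+c$ are effects of closed walks. Hence $b_p+\delta-b_q$ lies in the cycle space.

If all these differences vanish, take $v=0$ and $k=0$. Otherwise obtain $v$ by dividing a nonzero difference by the gcd of its entries. Every integer vector in the cycle space is then an integer multiple of $v$. ∎

Every cycle effect is a sum of these differences. They therefore span the cycle space, and SCC dimension can be computed in polynomial time.

### 3.2 Scans

A subset of $\mathbb Z^d$ is *$(H,C,M)$-simple* if it is a Boolean combination of

- inequalities $a\cdot x\ge c$, with $a,c$ integral, $\|a\|_1\le H$ and $|c|\le C$;
- congruences $x_i\equiv r\pmod M$.

Here $H,C,M\ge1$. Simplicity is preserved by increasing $H$ or $C$, or by replacing $M$ with a multiple.

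Take sets $P_1,\dots,P_s\subseteq\mathbb Z^d$, vectors $c_j,v_j\in\mathbb Z^d$, and a nondeterministic Büchi automaton $\mathcal B$ over $\{0,1\}^s$. For $x\in\mathbb Z^d$, let $w_x$ be the infinite word whose letter at position $t\in\mathbb N$ records which of the statements
$$x+c_j+tv_j\in P_j\qquad(1\le j\le s)$$
hold. We call $P=\{x:\mathcal B\text{ accepts }w_x\}$ a *scan* of the sets $P_j$.

**Lemma 5.** Suppose that all $P_j$ are $(H,C,M)$-simple, all entries of the $c_j,v_j$ have absolute value at most $V\ge1$, and $\mathcal B$ has at most $R$ states. Put
$$J=HV,\qquad D=C+J+1,\qquad \Lambda=(R^2+1)R!,\qquad L=M\Lambda .$$
Then:

1. $P$ is $(H',C',M')$-simple, where
$$H'=2JH,\qquad C'=J^2L+2J(D+J),\qquad M'=J!\,L .$$
2. The word $w_x$ has period $M$ from position $D+H\|x\|_\infty$ onwards.

*Proof.* **Pumping.** Let $Y$ be the Boolean transition matrix of $\mathcal B$ on a finite word $u$. A walk of length $k\ge R$ in the graph of $Y$ contains a cycle of length at most $R$. Repeating that cycle shows that $Y^k\le Y^{k+R!}$ entrywise.

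The sequence $Y^{R!},Y^{2R!},\dots$ is therefore increasing. It has at most $R^2$ strict increases, and it is constant once two consecutive terms agree. Thus $Y^\Lambda=Y^{2\Lambda}$. Replacing one factor $u^\Lambda$ of an infinite word by $u^{2\Lambda}$ does not affect acceptance.

**Cut points.** Substitute $x+c_j+tv_j$ into an inequality defining $P_j$, and negate the inequality if the coefficient of $t$ is negative. The result has the form
$$a\cdot x+gt\ge e,\qquad \|a\|_1\le H,\quad 0\le g\le J,\quad |e|\le D .$$
If $g=0$, it does not depend on $t$. Otherwise it says that $t\ge\theta(x)$, where
$$\theta(x)=\left\lceil\frac{e-a\cdot x}{g}\right\rceil .$$
Call every function of this form, with $a,e,g$ within these bounds and $g\geq1$, a *cut function*. The zero function is one. All cut functions satisfy $\theta(x)\le D+H\|x\|_\infty$. From that position on only the congruences vary, which proves (2).

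**Comparing two points.** Suppose that $x\equiv x'\pmod{M'}$, and that $x,x'$ satisfy the same inequalities with bounds $H',C'$. There are finitely many classes of such points, and each is $(H',C',M')$-simple. It suffices to prove that $x\in P$ iff $x'\in P$.

Write $\theta(x)=(e+\rho-a\cdot x)/g$ with $0\le\rho<g$. Since $gL$ divides $M'$, the same $\rho$ works for $x'$, and
$$\theta(x)\equiv\theta(x')\pmod L. \tag{1}$$
For two cut functions and an integer $\ell$ with $|\ell|\le L$, the inequality $\theta_1(x)-\theta_2(x)\ge\ell$ is equivalent to
$$(g_1a_2-g_2a_1)\cdot x\ \ge\ \ell g_1g_2-g_2(e_1+\rho_1)+g_1(e_2+\rho_2).$$
The same equivalence holds at $x'$. This inequality is within the bounds $H',C'$, so it has the same truth value at both points.

Hence the cut values at $x$ and $x'$ are ordered in the same way, including ties and signs. The nonnegative cut values give two partitions of $\mathbb N$ into corresponding half-open intervals, the last of which is infinite. Corresponding finite intervals either have equal length, or have lengths that are both at least $L$ and, by (1), congruent modulo $L$.

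On corresponding intervals, all substituted inequalities have the same constant truth values. Moreover, $x\equiv x'\pmod M$, and the intervals start at positions congruent modulo $M$. So the two intervals carry prefixes of the same word $u^\omega$, with $|u|=M$.

The infinite intervals thus carry identical words. The finite ones can be made identical by finitely many replacements between $u^\Lambda$ and $u^{2\Lambda}$. Therefore $\mathcal B$ accepts $w_x$ iff it accepts $w_{x'}$. ∎

### 3.3 Solving a component by a scan

Put $h=1$ for RAL and $h=2$ for RAL\*. Consider a subformula $\langle\!\langle A\rangle\!\rangle\gamma$, where $\gamma$ has atoms $\psi_1,\dots,\psi_r$.

Take a deterministic parity automaton for $\gamma$, with state set $Z$. It has constant size for RAL, and 2-exponential size for RAL\* by (A). Define $Z_{\rm blk}\subseteq Z$ to be $Z$ under the lenient convention and empty under the strict convention. Under the prefix convention, let it be the set of states from which every word is accepted.

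Form a game with positions $(q,z,x)$, each having the priority of $z$. A round proceeds as follows.

1. The automaton reads the truth values of the $\psi_i$ at $(q,x)$ and moves from $z$ to $z'$.
2. The coalition chooses $\alpha$. If this blocks the play, the coalition wins iff $z'\in Z_{\rm blk}$.
3. Otherwise the opponents choose a compatible edge $q\to q'$, of effect $\delta$. Play continues at $(q',z',x+\delta)$.

Let $W_{q,z}\subseteq\mathbb N^d$ be the set of endowments from which the coalition wins. For the initial automaton state $z$, this is exactly the set satisfying $\langle\!\langle A\rangle\!\rangle\gamma$ at $q$.

**Lemma 6.** Let $q_0$ lie in an SCC $S$, and let $z_0\in Z$. Then $W_{q_0,z_0}$ is the intersection of $\mathbb N^d$ with a scan of

- the satisfaction sets of the $\psi_i$ at states of $S$;
- the sets $\{y:y\ge\mathrm{need}(q,\alpha)\}$;
- the sets $W_{q',z}$, where $q'$ is the target of an edge leaving $S$.

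The scan's vectors have 1-exponential entries. Its automaton can be constructed in $(h+1)$-exponential time.

*Proof.* Start with endowment $x\in\mathbb N^d$. By Lemma 4, as long as play stays in $S$, the endowment at state $q$ is
$$y(q,t)=x-b_{q_0}+b_q+tv$$
for an integer $t$, initially zero.

Let the letter at position $t\ge0$ record the following, for every $q\in S$ and both $y=y(q,t)$ and $y=y(q,-t)$:

- the truth values of the $\psi_i$ at $(q,y)$;
- whether $y\ge\mathrm{need}(q,\alpha)$, for each $\alpha$;
- whether $y+\delta\in W_{q',z}$, for each $z$ and each edge $q\to q'$ of effect $\delta$ leaving $S$.

This word has the form required for a scan, with $h$-exponentially many bits per letter.

A two-way alternating automaton simulates the game on it. The head is at $|t|$, and the state stores $q$, $z$ and the sign of $t$. The coalition's choices are existential and the opponents' choices are universal. The current letter determines $z'$ and whether an action blocks.

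At a blocked action, the automaton accepts or rejects according to $Z_{\rm blk}$. At an edge leaving $S$, it accepts or rejects according to the recorded bit for $W_{q',z'}$. This is correct because the winner from a position does not depend on the preceding play.

For an internal edge of effect $b_{q'}-b_q+kv$, the automaton changes $t$ by $k$ in unit steps. It stores the remaining displacement in its state and changes the sign at position 0 when necessary. These intermediate states have the priority of $z'$, so the parity condition is unaffected.

This automaton has $h$-exponentially many states. Apply (B). ∎

### 3.4 The bounds

Process subformulas from the inside out. For each modality, process the SCCs in reverse topological order. This gives polynomially many stages. Each stage defines sets from earlier ones by Boolean operations and Lemma 6.

The initial sets, including inequality atoms, are simple with 1-exponential $H,C$ and with $M=1$. Use one 1-exponential bound $V$ and one $(h+1)$-exponential bound $R$ for all scans. Crucially, $R$ does not depend on the parameters $H,C,M$ reached at earlier stages.

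Lemma 5 gives the following bounds throughout the construction.

- A stage replaces $H$ by $2VH^2$. Thus $H$ and $J$ stay 2-exponential.
- A stage multiplies $M$ by $J!\,(R^2+1)R!$. This factor is $(h+2)$-exponential, so $M$ and $L$ stay $(h+2)$-exponential.
- A stage replaces $C$ by $J^2L+2J(C+2J+1)$. Thus $C$ stays $(h+2)$-exponential.

We decide membership recursively, without writing down the defining Presburger formulas. For a scan at $x$, put $\tau=D+H\|x\|_\infty$. By Lemma 5(2), $w_x$ is described by a path of $\tau$ positions followed by a cycle of $M$ positions.

Acceptance means that the product of this graph with $\mathcal B$ has a reachable accepting cycle. By Savitch's theorem, this can be tested deterministically in space $O(\log^2(R(\tau+M)))$. In addition we store $\mathcal B$ and one letter, which we compute by recursive membership calls.

The arguments of these calls have norm at most $\|x\|_\infty+V(1+\tau+M)$. This is at most $\|x\|_\infty+1$ times an $(h+2)$-exponential factor. The recursion has polynomial depth, so all arguments have $(h+1)$-exponentially many bits. The total space is therefore $(h+1)$-exponential.

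Finally, $H,C,M$ are computable. To obtain a Presburger definition, enumerate the truth assignments to the finitely many permitted inequalities and congruences. For each satisfiable assignment, find a point realizing it and test that point for membership. Take the disjunction of the successful assignments. This proves Theorem 1. ∎

## 4. Counter games

All lower bounds use the following games.

A *counter game* is a finite graph with edge effects in $\mathbb Z^d$, played on counter values in $\mathbb N^d$. It has terminal vertices `win` and `lose`. Every other vertex belongs to Eve or Adam, who chooses the next edge. A move that would make a counter negative is *illegal*, and the player choosing it loses at once. Otherwise Eve wins exactly when play reaches `win`. Each player can resign by a zero-effect edge to the appropriate terminal.

### 4.1 A fixed RAL formula

Define
$$\mathrm{Aff}=\langle\!\langle1,2\rangle\!\rangle\mathbf F\,\mathsf{paid}\ \wedge\ \neg\langle\!\langle\emptyset\rangle\!\rangle\mathbf G\,\neg\mathsf{paid},$$
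$$\Theta=\langle\!\langle1\rangle\!\rangle\mathbf F\big(\mathsf{win}\vee(\mathsf{tE}\wedge\mathrm{Aff})\vee(\mathsf{tA}\wedge\neg\mathrm{Aff})\big).$$

**Lemma 7.** A counter game can be translated in polynomial time into a two-agent model with idle actions such that Eve wins from $(p,x)$ iff Θ holds at $(p,x)$. Apart from zero-effect loops at sinks, the model's cycles are subdivisions of the game's cycles, with the same effects.

*Proof.* Agent 1 represents Eve and agent 2 represents Adam. Keep the game's vertices, make the terminals sinks, and add a sink `paid`. Each sink is labelled by its name. For every edge $e:p\to q$ of effect $\delta$, add four states, used as follows.

- At $p$, the owner may choose $e$, leading to $\mathrm{ask}_e$.
- At $\mathrm{ask}_e$, the other agent either accepts, leading to $\mathrm{pay}_e$, or *objects*, leading to $\mathrm{test}_e$.
- At $\mathrm{pay}_e$, agent 1 either performs an action of effect $\delta$, leading to $q$, or idles, leading to `lose`.
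- At $\mathrm{test}_e$, either agent may quit, leading to `lose`. If neither quits, play moves to $\mathrm{probe}_e$.
- At $\mathrm{probe}_e$, agent 1 either performs an action of effect $\delta$, leading to `paid`, or idles, leading to `lose`.

All other actions have effect zero. Label $\mathrm{test}_e$ by $\mathsf{tE}$ if Eve owns $p$, and by $\mathsf{tA}$ otherwise.

At $(\mathrm{test}_e,x)$, Aff holds iff $x+\delta\ge0$. Indeed, in that case an unblocked play reaches `paid`, and both conjuncts hold. Otherwise no play reaches `paid`. The first conjunct then fails under the strict and prefix conventions, and the second fails under the lenient convention.

Suppose Eve wins. Agent 1 follows her strategy, always pays, objects exactly to illegal moves, and quits at test states. No resulting play is blocked, and each reaches the target of Θ.

Otherwise Adam has a winning strategy. Agent 2 follows it, objects exactly to illegal moves, and quits at test states. Against any strategy of agent 1, this gives an unblocked play that avoids the target. ∎

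### 4.2 Verifying functions

Let $f$ be a function from a subset of $\mathbb N^d$ to a finite set. A game *verifies* $f$ if, for each value $c$, it has a vertex $[f=c]$ such that, for every $x$ in the domain, Eve wins from $([f=c],x)$ iff $f(x)=c$. Moving to this vertex is called *claiming* that value.

We use the following constructions, where $x$ now denotes one counter.

- Eve's choices implement disjunction, and Adam's choices implement conjunction.
- To test $x\ge c$, give Eve an edge to `win` that subtracts $c$. To test $x<c$, give Adam an edge to `lose` that subtracts $c$.
- A self-loop lets Eve add a fixed vector any finite number of times before continuing. Looping forever loses.
- For $c\le P$, to test $x\bmod P<c$, let Eve repeatedly subtract $P$, then test $x<c$. To test $x\bmod P\ge c$, finish with the test $c\le x<P$ instead.

The next lemma lets one counter serve as the time axis of a machine with $m$ bits of memory.

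Fix a finite set $\Gamma$ and a polynomial-time function $F:\{0,1\}^*\times\Gamma\to\{0,1\}^*$ with $|F(u,b)|=|u|$. Fix a deterministic Turing machine for $F$ with one one-way infinite tape. It starts at cell 0, in a state determined by $b$, and leaves its output in the first $|u|$ cells. Halted configurations repeat forever.

For $m\ge8$, put $T=m^{2^j}$ and $K=T^2$. Choose the constant $j\ge1$ so that the machine always halts within $T-3$ steps on $m$-bit inputs.

**Lemma 8 (iteration).** Let $\mathcal Y\subseteq\mathbb N$. Suppose a two-counter game verifies functions
$$I(i,y)\in\{0,1\}\quad(0\le i<m),\qquad B(KX,y)\in\Gamma\quad(X\in\mathbb N),$$
for $y\in\mathcal Y$. Define
$$u_0^y=I(0,y)\cdots I(m-1,y),\qquad u_{X+1}^y=F\big(u_X^y,B(KX,y)\big).$$
By adding a number of vertices depending only on $F$, one can verify
$$S(KX+i,y)=\text{bit }i\text{ of }u_X^y\qquad(0\le i<m,\ y\in\mathcal Y).$$
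New edges change only the first counter, and no edge leads from an old vertex to a new one. The same holds with the counters exchanged.

*Proof.* Write $x=KX+Tr+i$, with $0\le r,i<T$. Let $\sigma(x,y)$ be the content of cell $i$ after $r$ steps of the computation of $F(u_X^y,B(KX,y))$. The content includes the machine's state if the head is there. It obeys these rules.

- If $r\ge1$, it is a fixed function of $\sigma(x-T-1,y)$, $\sigma(x-T,y)$ and $\sigma(x-T+1,y)$. The first argument is replaced by a blank if $i=0$, and the last if $i=T-1$.
- If $r=0$ and $i\ge m$, it is blank.
- If $r=0$ and $i<m$, its tape symbol is $I(x,y)$ when $X=0$, and is otherwise the tape symbol of $\sigma(x-T,y)$. The head is present iff $i=0$, and its state is then determined by $B(x,y)$.

The cases are distinguished by the tests
$$x<K,\quad x\bmod K<T,\quad x\bmod T<m,\quad x\bmod T<1,\quad (x+1)\bmod T<1$$
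and their negations.

At $[\sigma=c]$, Eve names a case and values for its arguments that would give $c$. Adam checks either the case condition or one argument. To check an argument, play follows Eve-owned edges making the required shift, and then claims the named value.

A wrong case loses. In the right case, all shifts are legal and all arguments lie in their domains. Each recursive call to $\sigma$ decreases $x$. By induction on $x$, Eve wins exactly the true claims. Finally, a claim about $S$ is a disjunction of claims about $\sigma$. ∎

We implement the shift $-T-1$ as $-1$ followed by $-T$, and the shift $-T+1$ as $+1$ followed by $-T$. The only nonzero updates introduced by the lemma then have magnitude $1$, $m$, $T$ or $K$.

## 5. Proof of Theorem 2 for RAL

We give the construction for $h\in\{1,2\}$, since Section 6 needs the case $h=2$. Let a language $L_0$ be decidable in space $\exp_{h+1}(n^c)$, and let $w$ be an input of length $n$.

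### 5.1 A small machine with a congruence oracle

Pad $w$ with $\exp_{h+1}(n^c)$ symbols to obtain $\hat w$. The padded language is in PSPACE. Take $\mathcal R,p,U$ from (C), and put $\ell=p(|\hat w|)$. Let $\Pi$ be the product of the first $\ell+1$ primes, so that $\Pi>2^\ell$.

Define a deterministic machine $\mathcal U$ with input $w$ and an oracle for a number $X\in\mathbb N$. The oracle answers queries "is $X\equiv a\pmod b$?", where $0\le a<b$. Writing $\bar X=X\bmod\Pi$, the machine outputs
$$O_X=\begin{cases}U(\hat w,\bar X)&\text{if }\bar X<2^\ell,\\ \mathsf{end}&\text{otherwise.}\end{cases}$$

It can do this in space $O(\exp_h(n^c))$, including its queries. Indeed, it finds the primes by trial division and the residues by oracle queries. It then composes the logspace algorithms from (D) and (C), recomputing intermediate bits when needed. A position in $\hat w$, or in any intermediate string, takes $O(\exp_h(n^c))$ bits.

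The machine halts for every $X$. By (C),
$$w\in L_0\iff\text{the part of }O_0O_1O_2\cdots\text{ before the first }\mathsf{end}\text{ belongs to }\mathcal R. \tag{2}$$

Choose $m=\exp_h(k)\ge8$, with $k$ polynomial in $n$, so that $m/4$ bits suffice for a configuration of $\mathcal U$, for either number in a query, and for a state of a fixed deterministic automaton for $\mathcal R$.

Read an $m$-bit string as two *output bits*, numbered 0 and 1, followed by fields $\kappa,a,b$ of $m/4$ bits each. The remaining bits are unused. Encode the initial configuration of $\mathcal U$ by $O(n)$ bits followed by zeros.

### 5.2 Four iterations

We apply Lemma 8 four times, with the same $m,T,K$, to counters $x,y$. Each step function below is a fixed polynomial-time function on strings, extended by the identity on malformed strings.

**Iteration 1: list all queries.** Iterate along $y$, with $x=0$, starting from the zero string and using a constant input. Each step increments $(a,b)$ cyclically as one binary counter. It then sets output bit 0 to 1 if $a\ne0$, and to 0 otherwise.

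Let $(a_Y,b_Y)$ be the pair after $Y$ steps. Every pair occurs infinitely often. We obtain a verified function $S_1(0,KY+i)$ giving the bits of the $Y$-th string.

**Iteration 2: answer a query.** Iterate along $x$, with $y=KY$ and a constant input. The initial string is
$$I(i,KY)=S_1(0,KY+i).$$
To verify $I$, Eve repeatedly adds $(-1,1)$. Adam then checks either $x<1$ or the claim about $S_1$.

Each step replaces $a$ by $(a-1)\bmod b$ if $a<b$. It sets output bit 0 as in Iteration 1. Hence, whenever $a_Y<b_Y$, the resulting verified function satisfies
$$S_2(KX,KY)=0\iff X\equiv a_Y\pmod{b_Y}. \tag{3}$$

**Iteration 3: run $\mathcal U$.** Iterate along $y$, with $x=KX$. The input at step $Y$ is $S_2(KX,KY)$. Initially $\kappa$ is the initial configuration of $\mathcal U$ on $w$, and all other bits are zero. This string is verified by $O(n)$ comparisons of $y$ with constants of magnitude $O(n)$.

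If $\kappa$ has halted, or is about to ask a query other than the current pair $(a,b)$, the step leaves $\kappa$ unchanged. Otherwise it advances $\kappa$ once, answering a query, if there is one, by (3). It then increments $(a,b)$ as in Iteration 1. The output bits are 00 until $\kappa$ halts. From then on they hold a nonzero code for its result, which is $0$, $1$ or $\mathsf{end}$.

The pair at step $Y$ is $(a_Y,b_Y)$, so all answers are correct. Every pair recurs, so the simulation eventually halts with result $O_X$.

We can therefore verify the function $(KX,0)\mapsto O_X$. Eve repeatedly adds $(0,K)$ and then claims that the two output bits encode the stated result. Adam chooses which bit to check, at offset $(0,0)$ or $(0,1)$.

**Iteration 4: run the finite automaton.** Iterate along $x$, with $y=0$ and input $O_X$ at step $X$. Start from the zero string, which encodes the initial state of the deterministic automaton for $\mathcal R$. Simulate that automaton until the first $\mathsf{end}$. At that point, set output bit 0 to 1 iff it accepts, and freeze the string.

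The whole game starts at counter values $(0,0)$. Eve repeatedly adds $(K,0)$ and then claims that output bit 0 of Iteration 4 is 1. By (2), she wins iff $w\in L_0$.

### 5.3 Size and dimension

The game has polynomially many vertices. Each SCC containing a cycle is either a vertex with a single self-loop or lies within the vertices added by one use of Lemma 8. In the latter case it changes only one counter. The SCC dimension is therefore at most one.

For $h=1$, the numbers $m,T,K$ have polynomially many bits. Lemma 7 completes a polynomial-time reduction from $L_0$ to checking Θ. This proves 2EXPSPACE-hardness. ∎

## 6. Proof of Theorem 2 for RAL\*

Take the game of Section 5 with $h=2$. The only obstacle to a polynomial-time reduction is the size of $m,T,K$. Each has the form $c=2^{2^j}$, with $j$ polynomial in $n$. These numbers occur in two ways:

1. An edge owned by Eve has effect $c\delta$, where $\delta$ is a unit vector or its negative.
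2. A counter is tested to be less than $c$.

Replace the second kind by an equivalent procedure: Eve subtracts any amount from $0$ to $c-1$, and the counter is then tested to be less than 1. For this kind, let $\delta$ be the corresponding negative unit vector. We implement both kinds of large update by small gadgets supervised by the formula.

### 6.1 The gadget

During a visit to the gadget, Eve writes a sequence of *blocks*, each a nonempty sequence of *records*. A record consists of a $j$-bit address and two bits $b,b'$, written by $j+2$ successive binary choices.

After each record, Adam may either continue or *accuse*, moving to a new sink `acc`. After each block, an Eve-owned edge adds $\delta$. Eve then starts another block or leaves. All other effects are zero, and there are no resignation edges inside the gadget. For the second kind of update, Eve may also bypass the gadget.

The gadget has $O(j)$ vertices. Its effects are parallel to the update it replaces, so the SCC dimension remains at most one.

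A completed visit is *honest* if it satisfies these conditions.

- **(F1)** In each block, the addresses are $0,\dots,2^j-1$, in order. The bits $b$ and $b'$ thus spell numbers $\nu,\nu'<c$, least significant bit first.
- **(F2)** In each block, $\nu'=(\nu+1)\bmod c$.
- **(F3)** A block is last iff $\nu'=0$.
- **(F4)** The first block has $\nu=0$ for the first kind of update, and $\nu\ne0$ for the second.
- **(F5)** In each later block, $\nu$ equals the preceding block's $\nu'$.

An honest visit of the first kind has exactly $c$ blocks. For the second kind, the possible numbers of blocks are exactly $1,\dots,c-1$.

### 6.2 The formula

Apply the construction of Lemma 7 to this graph. Use propositions to identify each gadget and to mark its entry, its exit ($\mathsf{out}$), the start and end of a record ($\mathsf{rec}$, $\mathsf{eor}$), and the end of a block. Let $\mathsf{new}$ mark the passage between two blocks of one visit. Let $\mathsf{one}_r$ mark the choice of value 1 for bit $r$ of a record. The auxiliary states of Lemma 7 carry none of these marks.

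At the start of a record, the following formulas give bit $r$ of this record, the next record and the last record of the play:
$$\mathrm{Bit}_r=\neg\mathsf{eor}\ \mathbf U\ \mathsf{one}_r,$$
$$\mathrm{Next}_r=\mathbf X\big(\neg\mathsf{rec}\ \mathbf U\ (\mathsf{rec}\wedge\mathrm{Bit}_r)\big),$$
$$\mathrm{Last}_r=\mathbf F(\mathsf{rec}\wedge\mathrm{Bit}_r\wedge\mathbf{XG}\neg\mathsf{rec}).$$

There is a polynomial-size LTL formula Format which, on plays whose visits are all completed, says that they all satisfy (F1)–(F4):

- For (F1), specify the first and last addresses of a block. Require successive addresses to increase by one without overflow. This is a Boolean condition of size $O(j^2)$ on Bit and Next.
- For (F2), require $b\ne b'$ in the first record. Require $b\ne b'$ in a later record exactly when the preceding record has $(b,b')=(1,0)$.
- For (F3), require an exit exactly when the block's last record has $(b,b')=(1,0)$.
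- For (F4), use an until formula at the entry to test whether $\mathsf{one}_b$ occurs before the first block ends.

Accusations enforce (F5). Define
$$\begin{aligned}\mathrm{Wrong}=\mathbf F\Big(&\mathsf{rec}\wedge\mathbf G\neg\mathsf{out}\wedge\big(\neg\mathsf{new}\ \mathbf U\ (\mathsf{new}\wedge\mathbf{XG}\neg\mathsf{new})\big)\\ &\wedge\bigwedge_{r\text{ an address bit}}(\mathrm{Bit}_r\leftrightarrow\mathrm{Last}_r)\ \wedge\ \neg(\mathrm{Bit}_{b'}\leftrightarrow\mathrm{Last}_b)\Big).\end{aligned}$$
Address bits unused by a gadget are automatically zero. On a play ending in an accusation, Wrong says that the preceding block of the current visit contains a record with the last record's address, whose $b'$ differs from the last record's $b$.

The formula to be checked is
$$\langle\!\langle1\rangle\!\rangle\Big(\mathbf F(\mathsf{tE}\wedge\mathrm{Aff})\ \vee\ (\mathbf F\,\mathsf{acc}\wedge\neg\mathrm{Wrong})\ \vee\ \big(\mathrm{Format}\wedge\mathbf F(\mathsf{win}\vee(\mathsf{tA}\wedge\neg\mathrm{Aff}))\big)\Big).$$

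### 6.3 Correctness

Suppose Eve wins the original game. Agent 1 plays as in Lemma 7 and implements large updates by honest visits. All unit steps of a legal large update are legal, so no play is blocked.

If agent 2 objects, the first disjunct holds. If he accuses, the second holds. Otherwise all visits are completed honestly and the simulated play is won by Eve, so the third holds.

Suppose instead that Adam wins. Agent 2 follows Adam's strategy, objects exactly to illegal steps, and quits at test states. He accuses exactly when doing so makes Wrong true. If a completed visit violates (F1)–(F4), he stops following Adam's strategy and chooses only zero-effect edges, keeping the same rules for objections, quitting and accusations.

The resulting play is unblocked, and the first two disjuncts fail. The target in the third disjunct cannot be reached during a visit, since all of Adam's edges there have effect zero. If the third disjunct held, all visits would therefore be completed and would satisfy (F1)–(F4). They would also satisfy (F5), since no accusation occurred. The play would then simulate a win for Eve against Adam's winning strategy, a contradiction.

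The model and formula are computable in polynomial time. This proves 3EXPSPACE-hardness and completes Theorem 2. ∎

## 7. Proof of Theorem 3

Take a deterministic Turing machine on a two-way infinite blank tape, with its head initially at cell 2. Halted configurations repeat forever. For $a,b\in\mathbb N$, let $\sigma(a,b)$ be the content of cell $a-b$ at time $b$, including the state if the head is there.

If $a\le1$, this cell is blank. If $b=0$, its content depends only on whether $a=2$. In all other cases, $\sigma(a,b)$ is a fixed function of
$$\sigma(a-2,b-1),\qquad\sigma(a-1,b-1),\qquad\sigma(a,b-1).$$

Represent $(a,b)$ by the counter values
$$\pi(a,b,z)=(z\mathbf 1-au-bv,\ z),\qquad z\in\mathbb N,$$
where $\mathbf 1=(1,\dots,1)\in\mathbb Z^d$. The map $\pi$ is injective because $u,v$ are independent.

Each case condition above defines, through $\pi$, an effectively semilinear subset of $\mathbb N^{d+1}$. Membership in a semilinear set can be tested by a game of SCC dimension at most one. Eve chooses a linear component and subtracts its base vector. She subtracts its periods in a chain of separate self-loops. Adam then checks that all counters are zero.

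Build the claim-and-check game for $\sigma$ as in Lemma 8. Its three recursive shifts are Eve-owned edges with effects
$$(2u+v,0),\qquad(u+v,0),\qquad(v,0).$$
By induction on $b$, Eve loses every false claim at $\pi(a,b,z)$. She wins every true claim provided that $\pi(a',b',z)\ge0$ for all $a'\le a$ and $b'\le b$. This holds for all sufficiently large $z$.

To put the whole recursion into a single SCC, add a vertex $r$ owned by Adam. Give it zero-effect edges to `lose` and to all vertices $[\sigma=c]$. Give each $[\sigma=c]$ a zero-effect edge to $r$. Eve owns these claim vertices and loses by moving to $r$, so the winners do not change. All recursive cycles now lie in one SCC, whose edge effects belong to $(\mathbb Nu+\mathbb Nv)\times\{0\}$.

Start with all counters zero. In three successive self-loops, Eve adds $(\mathbf 1,1)$, then $(-u,0)$, then $(-v,0)$, each as often as she likes. She then claims that $\sigma$ contains a halting state. She wins iff the machine halts. Lemma 7 transfers undecidability to Θ.

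For $u=(-1,0)$ and $v=(0,-1)$, we can always take $z=0$ and omit the last counter. In this case the exceptional component only consumes resources. ∎
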